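\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{{\mathbb A}_k}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\kb}{\overline{k}}

\begin{document}

\baselineskip=15pt

\title[Strong approximation and moduli of parabolic bundles]{Brauer--Manin
obstruction and strong approximation for moduli of parabolic bundles
over a curve}
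\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a moduli space of stable parabolic vector bundles of rank
$n\geq 2$ and fixed determinant on a curve of genus $g\geq 2$ over a
number field $k$, with $n\geq 3$ if $g=2$. Let $\beta\in\Br(M)$ be the
obstruction to the existence of a universal bundle. We prove that an
adelic point of $M$ is a limit of rational points if and only if it is
orthogonal to $\beta$. No place of $k$ has to be omitted, and the
statement remains true after any closed subset of codimension at least
two is removed from $M$. There is no coprimality hypothesis. When the
rank, the degree and the parabolic multiplicities have a common factor,
$\beta$ is transcendental and does obstruct strong approximation. We
apply this to desingularized moduli spaces, and to vector bundles on
arithmetic surfaces that are stable on every fiber.
\end{abstract}

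\maketitle

\section{Introduction}\label{Intro}

Let $Y$ be a smooth variety over a number field $k$, and let $Y(\Ad)$ be
its space of adelic points. For $\gamma\in\Br(Y)$, put
$$
Y(\Ad)^\gamma\,:=\,\Big\{(y_v)\in Y(\Ad)\ \Big|\
\sum_v \inv_v\gamma(y_v)=0\Big\}\, .
$$
This subset is closed, and it contains $Y(k)$ by the reciprocity law of
class field theory. The intersection of these subsets over all $\gamma$
is the Brauer--Manin set $Y(\Ad)^{\Br}$. The problem of strong
approximation is to find the closure of $Y(k)$ in $Y(\Ad)$. It contains
the problem of deciding which integral models of $Y$ have integral
points. Usually one forgets the components at some nonempty finite set
of places; here all places will be kept.

Removing a closed subset of codimension at least two changes neither the
Brauer group nor the fundamental group of $Y$. Wittenberg asked whether
it also preserves strong approximation \cite[Question 2.11]{Wi}. This
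property, called arithmetic purity, was established for affine spaces by
Cao--Xu and by Wei \cite{CX}, \cite{We}, and for various homogeneous
spaces by Cao--Liang--Xu \cite{CLX}. We study both problems for moduli
spaces of parabolic bundles.

Let $X$ be a smooth projective geometrically connected curve over $k$, of
genus $g\geq 2$. Let $n\geq 2$ be an integer, with $n\geq 3$ if $g=2$,
and let $L$ be a line bundle of degree $d$ on $X$. Choose distinct points
$$
p_1\,,\cdots,\,p_\ell\,\in\,X(k)\, ,\qquad \ell\,\geq\,0\, .
$$
At each $p_i$ choose positive multiplicities $r_{i,1},\cdots,r_{i,a_i}$
with sum $n$, and rational weights
$0\leq\alpha_{i,1}<\cdots<\alpha_{i,a_i}<1$. A quasi--parabolic structure
on a vector bundle $E$ of rank $n$ is a filtration of each fiber
$E_{p_i}$ whose successive quotients have dimensions $r_{i,j}$. Put
\begin{equation}\label{m}
m\,:=\,{\rm g.c.d.}(d\,,n\,,r_{1,1}\,,\cdots,\,r_{\ell,a_\ell})\, .
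\end{equation}

Let $M$ be the moduli space of geometrically stable parabolic bundles of
this type with determinant $L$. It is a smooth quasi--projective variety
over $k$ (see \cite{MS}, \cite{MY}). For $\ell=0$ it is the moduli space
of stable vector bundles. The corresponding moduli stack is a
${\mathbb G}_m$--gerbe over $M$, and we write
\begin{equation}\label{beta}
\beta\,\in\,\Br(M)
\end{equation}
for its class. If $x_0\in X(k)$, then $\beta$ is, up to sign, the class
of the restriction of the universal projective bundle to
$\{x_0\}\times M$. Biswas and Dey proved that $\Br(M_{\mathbb C})$ is
cyclic of order $m$ and is generated by $\beta$ \cite[Theorem 1.1]{BD}.
The case $\ell=0$ is due to Balaji, Biswas, Gabber and Nagaraj
\cite{BBGN}.

Our main result says that this one class determines the closure of the
rational points.

\begin{theorem}\label{thm0}
Let $U\subset M$ be an open subset whose complement has codimension at
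least two, for instance $U=M$. Then $U(k)$ is nonempty, and its closure
in $U(\Ad)$ is $U(\Ad)^\beta$. In particular,
$U(\Ad)^\beta=U(\Ad)^{\Br}$.

If $m>1$, then $U(\Ad)^\beta\neq U(\Ad)$.
\end{theorem}

The restriction on $(g,n)$ cannot be dropped. For $g=n=2$, $\ell=0$ and
$L=\cO_X$, the variety $M_{\kb}$ is the complement of a Kummer quartic in
$\PP^3$. So $M$ is affine, and $M(k)$ is discrete in $M(\Ad)$.

When $m=1$, the variety $M_{\mathbb C}$ is rational \cite{KS}, \cite{Ho}
(see also \cite{BY}). Theorem \ref{thm0} is not a birational statement,
and it does not follow from this. When $m>1$, the method of \cite{KS} and
\cite{Ho} gives no rational parametrization of $M$. We do not settle the
rationality problem for $m>1$, and we make no assumption about it.

The proof has two parts. First we approximate at finitely many places,
using a twisted form of the matrix divisors of Weil (compare \cite{BGL})
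and the Hasse principle for central simple algebras. Then we correct the
resulting rational point at all the other places. For this we construct,
from Hecke modifications in the sense of Narasimhan and Ramanan
\cite{NR}, a morphism to $U$ from the complement of a subset of
codimension at least two in a projective space. Its image contains the
given rational point, together with all the local points needed for the
correction. Section \ref{appl} contains two applications.

\section{Twisted parabolic bundles}\label{twisted}

In this section and in Section \ref{hecke}, $k$ may be any field of
characteristic zero. An open subset of a smooth variety, or of a smooth
stack, is called \textit{big} if its complement has codimension at least
two.

Let $\cB$ be the stack of quasi--parabolic bundles of the given type
whose determinant is the point $L$ of the Picard scheme of $X$. It is
smooth. Let $\cM\subset\cB$ be the open substack of stable objects, so
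that $\cM\longrightarrow M$ is the gerbe defining \eqref{beta}. The
determinant of the universal bundle on $X\times\cM$ is the external
product of $L$ with a line bundle of weight $n$ on $\cM$. Hence
\begin{equation}\label{nbeta}
n\beta\,=\,0\, .
\end{equation}

Let $K$ be an extension of $k$, let $D$ be a central simple $K$--algebra
of degree $n$, and let $T$ be a $K$--scheme. A \textit{$D$--bundle} on
$X\times T$ is a locally free right $D\otimes\cO_{X\times T}$--module of
rank one. Over a splitting field of $D$, Morita equivalence turns a
$D$--bundle into a vector bundle of rank $n$. Stability and the condition
on the determinant always refer to this vector bundle. A
quasi--parabolic structure on a $D$--bundle is a system of filtrations by
$D$--submodules which becomes a quasi--parabolic structure of the given
type over a splitting field.

\begin{lemma}\label{dictionary}
A family of stable parabolic $D$--bundles with determinant $L$,
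parametrized by $T$, defines a morphism $f:T\longrightarrow M$ with
$f^*\beta=[D]$. Conversely, every $x\in M(K)$ with $\beta(x)=[D]$ is
defined by a stable parabolic $D$--bundle on $X_K$.
\end{lemma}

\begin{proof}
This is the usual dictionary between modules and twisted sheaves (see
\cite{Li}). Let $\mathcal G$ be the gerbe of splittings of $D$. It carries
a vector bundle $I$ of rank $n$ and weight one with
$\operatorname{End}(I)=D$. The functor $F\longmapsto{\mathcal H}om(I,F)$
identifies bundles of rank $n$ and weight one on
$X\times T\times\mathcal G$ with $D$--bundles on $X\times T$. So a family
as in the statement is a morphism $T\times{\mathcal G}\longrightarrow\cM$
which is the identity on the scalar automorphisms. This is the same as a
morphism $f:T\longrightarrow M$ together with an isomorphism of
${\mathbb G}_m$--gerbes $T\times{\mathcal G}\cong f^*\cM$.
\end{proof}

The following estimate is standard. It is the only point in the proof of
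the density statement where the assumption on $(g,n)$ enters.

\begin{lemma}\label{codim}
The open substack $\cM\subset\cB$ is big.
\end{lemma}

\begin{proof}
We work over $\kb$, and first let the determinant vary. For parabolic
bundles $F$ and $G$, write $\chi(F,G)$ for the Euler characteristic of
the sheaf ${\rm ParHom}(F,G)$ of parabolic homomorphisms. The cohomology
of this sheaf computes homomorphisms and extensions of parabolic bundles
\cite{Yo}.

A parabolic bundle $E$ which is not stable is an extension
$$
0\,\longrightarrow\,F\,\longrightarrow\,E\,\longrightarrow\,G
\,\longrightarrow\,0\, ,
$$
where $F$ and $G$ have ranks $n_1,n_2>0$ and parabolic slopes
$\mu(F)\geq\mu(G)$. On a substack of finite type only finitely many
numerical types of extensions occur. The stack of extensions of a given
type has dimension $-\chi(F,F)-\chi(G,G)-\chi(G,F)$, while the stack of
all $E$ has dimension $-\chi(E,E)$. So the image of the former has
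codimension at least
$$
-\chi(F,G)\,=\,n_1n_2(g-1)-\deg{\rm ParHom}(F,G)\, .
$$

At $p_i$, the colength of ${\rm ParHom}(F,G)$ in ${\mathcal H}om(F,G)$ is
the number of pairs $(a,b)$, counted with multiplicity, of a weight $a$
of $F$ and a weight $b$ of $G$ with $a>b$. We have $b-a>-1$ for these
pairs, and $b-a\geq 0$ for the others. Therefore
$$
\deg{\rm ParHom}(F,G)\,\leq\,n_1n_2(\mu(G)-\mu(F))\,\leq\,0\, ,
$$
and the codimension is at least $(n-1)(g-1)\geq 2$.

Tensoring with line bundles of degree zero preserves stability, and it
permutes the determinants of degree $d$ transitively. So the same bound
holds when the determinant is fixed.
\end{proof}

\section{Finitely many places}\label{finite}

In this section $k$ is a number field. We use the
Albert--Brauer--Hasse--Noether theorem in the following form: the
sequence
\begin{equation}\label{abhn}
0\,\longrightarrow\,\Br(k)\,\longrightarrow\,\bigoplus_v\Br(k_v)
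\,\xrightarrow{\ \sum\inv_v\ }\,{\mathbb Q}/{\mathbb Z}
\,\longrightarrow\,0
\end{equation}
is exact, and over $k$ and over each $k_v$ the index of a Brauer class
equals its order.

\begin{proposition}\label{weak}
Let $D$ be a central simple $k$--algebra of degree $n$ which is split
outside a nonempty finite set of places $S$. For $v\in S$, let
$x_v\in M(k_v)$ be a point with $\beta(x_v)=[D_{k_v}]$, and let
$\Omega_v\subset M(k_v)$ be an open neighborhood of $x_v$. Then there is
a stable parabolic $D$--bundle on $X$, with determinant $L$, whose point
in $M(k)$ lies in $\Omega_v$ for every $v\in S$.
\end{proposition}

\begin{proof}
By Lemma \ref{dictionary}, $x_v$ is defined by a parabolic $D$--bundle
$E_v$ on $X_{k_v}$. Let $F_v$ be the corresponding vector bundle over the
algebraic closure of $k_v$. Choose a line bundle $A$ on $X$ such that
$F_v^*\otimes A$ is globally generated for every $v\in S$, and put
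$V:=D\otimes_k A$.

Over the algebraic closure, the $k_v$--vector space
$\Hom_D(E_v,V_{k_v})$ becomes $\Hom(F_v,A^{\oplus n})$. This is the space
of sections of a globally generated bundle. By the Bertini theorem for
degeneracy loci in characteristic zero, a general element of it is
injective, and the divisor of its determinant is reduced and contains no
$p_i$. Since $k_v$ is infinite, there is a homomorphism
\begin{equation}\label{phi}
\varphi_v\,:\,E_v\,\longrightarrow\,V_{k_v}
\end{equation}
with these properties. Let $Z_v$ be the divisor of its determinant.

Let $P\subset|A^n\otimes L^{-1}|$ be the open subset of reduced divisors
containing no $p_i$, so $Z_v\in P(k_v)$. The universal divisor
${\mathcal Z}\subset X\times P$ is finite and \'etale over $P$. Let
$C\longrightarrow X$ be the Brauer--Severi scheme parametrizing the
quotient $D$--modules of dimension $n$ of the fibers of $V$. Consider the
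Weil restriction
$$
\pi\,:\,Q\,:=\,{\rm R}_{{\mathcal Z}/P}(C\times_X{\mathcal Z})
\,\longrightarrow\,P\, .
$$
The morphism $\pi$ is smooth. A point of $Q$ is a divisor $Z$ together
with a quotient of $V|_Z$. The kernel of the map from $V$ to this
quotient is a $D$--bundle with determinant $A^n(-Z)\cong L$, and it
agrees with $V$ near each $p_i$.

Let $\Phi$ be the variety of quasi--parabolic structures on $V$. We have
obtained a family of quasi--parabolic $D$--bundles parametrized by
$Q\times\Phi$. On its stable locus it defines a morphism
$$
h\,:\,(Q\times\Phi)^s\,\longrightarrow\,M\, .
$$
The homomorphism \eqref{phi} gives a $k_v$--point $(q_v,t_v)$ with
$\pi(q_v)=Z_v$ and $h(q_v,t_v)=x_v$. Choose open neighborhoods
$\Omega'_v\subset Q(k_v)$ of $q_v$ and $\Omega''_v\subset\Phi(k_v)$ of
$t_v$ whose product is contained in $h^{-1}(\Omega_v)$.

The variety $\Phi$ has a point over a field if and only if the index of
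$D$ over that field divides all the $r_{i,j}$. This holds over $k_v$ for
$v\in S$ because of $t_v$, and for $v\notin S$ because $D$ is split. So
it holds over $k$. A projective homogeneous variety with a rational point
is rational. Hence $\Phi$ has a $k$--point $t$ lying in all the
$\Omega''_v$.

As $\pi$ is smooth, $\pi(\Omega'_v)$ is open in $P(k_v)$. Choose
$Z\in P(k)$ lying in all these open sets. The fiber over it is
$$
Q_Z\,=\,\prod_{z\in Z}{\rm R}_{k(z)/k}(C_z)\, .
$$
It has a point in $\Omega'_v$ for $v\in S$. It also has a $k_v$--point
for $v\notin S$, because $D$ is split there. So each Brauer--Severi
variety $C_z$ has a point over every completion of $k(z)$, and by
\eqref{abhn} it is a projective space. Therefore $Q_Z$ is rational, and it
has a $k$--point $q$ lying in all the $\Omega'_v$. The parabolic
$D$--bundle given by $(q,t)$ has the required property.
\end{proof}

\section{Hecke modifications}\label{hecke}

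Let $k$ be a field of characteristic zero, and let $D$ be a central
simple $k$--algebra of degree $n$. Fix a closed point $z\in X$, different
from the $p_i$, whose residue field $k'$ splits $D$. To find one, take a
finite morphism $X\longrightarrow\PP^1$. A finite splitting field of $D$
has infinitely many primitive elements, so it is the residue field of
infinitely many closed points of $\PP^1$, and we take $z$ over one of
them. Put $e:=[k':k]$.

A \textit{Hecke modification} of a $D$--bundle $E$ on $X\times T$ is a
$D$--submodule $E'\subset E$ such that $E/E'$ corresponds, under Morita
equivalence, to a line bundle on $z\times T$. It is again a $D$--bundle,
it inherits any quasi--parabolic structure of $E$, and its determinant is
that of $E$ twisted by $\cO(-z)$. If $E$ has determinant $L$, and
\begin{equation}\label{chain}
E\,=\,E_0\,\supset\,E_1\,\supset\,\cdots\,\supset\,E_{nc}
\end{equation}
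is a chain of $nc$ Hecke modifications, then $E_{nc}(cz)$ has determinant
$L$. We call $E_{nc}(cz)$ the \textit{end} of the chain.

Over any extension $K$ of $k$, the restriction of $E$ to $z_K$ corresponds
to a free module of rank $n$ over $k'\otimes_kK$. A complete flag in this
module gives a chain of length $n$ from $E$ to $E(-z)$. Consequently,
\begin{equation}\label{prolong}
\text{any chain \eqref{chain} can be prolonged by $n$ steps without
changing its end.}
\end{equation}

The first half of the proof of the next lemma is the familiar argument
behind the uniformization of the stack of ${\rm SL}_n$--bundles (see
\cite{BL}).

\begin{lemma}\label{reach}
Let $E$ be a quasi--parabolic $D$--bundle with determinant $L$, defined
over an extension $K_0$ of $k$. There is an integer $c_0$ with the
following property. Let $c\geq c_0$, let $K$ be an extension of $K_0$
which splits $D$, and let $y\in M(K)$ be a point with $\beta(y)=0$. Then
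$y$ is defined by the end of a chain of $nc$ Hecke modifications of
$E_K$.
\end{lemma}

\begin{proof}
We first fix $K$ and $y$, and allow $c$ to depend on them. Regard $E_K$ as
a vector bundle of rank $n$. By Lemma \ref{dictionary}, $y$ is defined by
a parabolic vector bundle $F$ on $X_K$. Fix an isomorphism
$\delta:\det F\longrightarrow\det E_K$.

The curve $X^0:=X_K\setminus z_K$ is affine. By the classification of
projective modules over a Dedekind domain, the restrictions of $F$ and
$E_K$ to $X^0$ are both isomorphic to $\cO^{\oplus(n-1)}\oplus L$. After
multiplying one summand by a unit, we get an isomorphism
$$
\psi\,:\,F|_{X^0}\,\longrightarrow\,E_K|_{X^0}
$$
with $\det\psi=\delta$. The group $\prod_i{\rm SL}(E_{K,p_i})$ acts
transitively on the quasi--parabolic structures. It is generated by the
elementary matrices for the above decomposition into line bundles, and by
the Chinese remainder theorem these lift to automorphisms of $E_K|_{X^0}$
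of determinant one. So we may assume that $\psi$ respects the
quasi--parabolic structures.

For large $c$, the map $\psi$ extends to an inclusion $F(-cz)\subset E_K$.
Since $\delta$ is an isomorphism on all of $X_K$, the quotient has length
exactly $nc$ at every point of $z_K$. Composition series at these points
give a chain \eqref{chain} with end $F$.

It remains to bound $c$. The chains \eqref{chain} starting from $E$ are
parametrized by a $K_0$--variety $Y_c$, a tower of Weil restrictions of
projective bundles. The open subset $Y_c^s$ where the end is stable maps
to $M$. Let $R$ be the product, over $K_0$, of the Brauer--Severi variety
of $D$ and a Brauer--Severi scheme over $M$ of class $\beta$. The residue
field of any point $r$ of the scheme $R$ splits both $D$ and $\beta$. By
the first part of the proof, the morphism from $r$ to $M$ lifts to
$Y_c^s$ for some $c$. The lift extends to a dense open subset of the
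reduced closure of $r$. By noetherian induction, $R$ is a finite union of
reduced locally closed subschemes, on each of which the morphism to $M$
lifts to some $Y_c^s$. Let $c_0$ be the largest of these integers $c$.

Every $y$ as in the statement is the image of a point of $R(K)$. So it is
defined by the end of a chain of length at most $nc_0$, and the lemma
follows from \eqref{prolong}.
\end{proof}

\begin{proposition}\label{param}
Let $U\subset M$ be a big open subset, and let $E$ be a quasi--parabolic
$D$--bundle on $X$ with determinant $L$. Then there are a big open subset
$W$ of a projective space over $k$ and a morphism $f:W\longrightarrow U$
with the following properties.
\begin{enumerate}
\item We have $f^*\beta=[D]$.
\item If $E$ is stable and defines a point $x\in U(k)$, then
$x\in f(W(k))$.
\item If $K$ is an extension of $k$ which splits $D$, then every
$y\in U(K)$ with $\beta(y)=0$ lies in $f(W(K))$.
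\end{enumerate}
\end{proposition}

\begin{proof}
We will construct big open subsets $W_j$ of products of projective
spaces, with quasi--parabolic $D$--bundles $\cE_j$ on $X\times W_j$ of
determinant $L(-jz)$. Start with $W_0:=\Spec k$ and $\cE_0:=E$.

Suppose that $W_j$ and $\cE_j$ are given. The restriction of $\cE_j$ to
$z\times W_j$ corresponds to a vector bundle $G$ of rank $n$ on
$(W_j)_{k'}$. The Hecke modifications of $\cE_j$ are parametrized by the
Weil restriction $H_j\longrightarrow W_j$ of the bundle of lines in
$G^*$. Let $G'$ be the direct image of $G^*$ on $W_j$. As $W_j$ is
quasi--projective, there are a line bundle $\lambda$ on $W_j$ and a
surjection
\begin{equation}\label{surj}
\lambda^{\oplus(N+1)}\,\longrightarrow\,G'\, .
\end{equation}
It gives a homomorphism $\lambda\boxtimes\cO(-1)\longrightarrow G^*$ on
$(W_j\times\PP^N)_{k'}$. Let $W_{j+1}\subset W_j\times\PP^N$ be the
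complement of the image of its zero locus.

In each geometric fiber $\PP^N$ we have removed $e$ linear subspaces of
codimension $n\geq 2$. So $W_{j+1}$ is again a big open subset of a
product of projective spaces. The image of $\lambda\boxtimes\cO(-1)$
defines a morphism
\begin{equation}\label{toH}
W_{j+1}\,\longrightarrow\,H_j\, ,
\end{equation}
and we let $\cE_{j+1}\subset\cE_j$ be the corresponding Hecke
modification. The morphism \eqref{toH} is smooth, because \eqref{surj} is
surjective. It is also surjective on $K$--points for every field $K$,
because a line over $k'\otimes_kK$ has a generator. In particular, every
chain of Hecke modifications over $K$ starting from the bundle at
$w\in W_j(K)$ is given by a $K$--point above $w$ in the tower.

If $n$ divides $j$, the family $\cE_j(\frac jn z)$ defines a morphism
$$
f_j\,:\,W_j^s\,\longrightarrow\,M
$$
on its stable locus. We claim that $f_j^{-1}(U)$ is big in $W_j$ for all
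large $j$ divisible by $n$.

To prove the claim we work over $\kb$, and fix a splitting of $D$. Let
$\cB_j$ be the stack of quasi--parabolic bundles with determinant
$L(-jz)$, and let $g_j:W_j\longrightarrow\cB_j$ be given by $\cE_j$. When
$n$ divides $j$ we identify $\cB_j$ with $\cB$ by twisting. Let $\cH_j$
be the stack of Hecke modifications $F'\subset F$ with $F$ in $\cB_j$.
Both projections
$$
\cB_j\,\longleftarrow\,\cH_j\,\longrightarrow\,\cB_{j+1}
$$
are smooth, with fibers $(\PP^{n-1})^e$. The morphism $g_{j+1}$ is the
composition
$$
W_{j+1}\,\longrightarrow\,H_j\,=\,W_j\times_{\cB_j}\cH_j
\,\longrightarrow\,\cH_j\,\longrightarrow\,\cB_{j+1}\, .
$$
Consequently,
\begin{equation}\label{smooth}
\text{if $g_j$ is smooth at $w$, then $g_{j+1}$ is smooth at every point
above $w$.}
\end{equation}

By Lemma \ref{reach} there is a multiple $i$ of $n$ such that $f_i$ is
surjective. By generic smoothness, $f_i$ is smooth on a dense open subset
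$W^0\subset W^s_i$. A section of a ${\mathbb G}_m$--gerbe is smooth, so
$g_i$ is smooth on $W^0$ as well. Let $T_1,\cdots,T_b$ be the irreducible
components of $W_i\setminus W^0$. For a multiple $j>i$ of $n$, let
$\rho:W_j\longrightarrow W_i$ be the projection, and put
$\Sigma_j:=W_j\setminus f_j^{-1}(U)$.

The set $\Sigma_j$ is the inverse image under $g_j$ of
$\cB\setminus(\cM\times_MU)$, which has codimension at least two by Lemma
\ref{codim}. By \eqref{smooth}, $g_j$ is smooth on $\rho^{-1}(W^0)$.
Hence $\Sigma_j\cap\rho^{-1}(W^0)$ has codimension at least two.

Each $\rho^{-1}(T_a)$ is a dense open subset of the product of $T_a$ with
some projective spaces. So it is irreducible, and of codimension at least
one. Apply Lemma \ref{reach} to the bundle at one $\kb$--point of $T_a$.
It shows that for all large $j$ the set $\rho^{-1}(T_a)$ meets
$f_j^{-1}(U)$. Then $\Sigma_j\cap\rho^{-1}(T_a)$ is a proper closed subset
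of $\rho^{-1}(T_a)$, and so it has codimension at least two in $W_j$.
There are only finitely many $T_a$, and they do not depend on $j$. This
proves the claim.

Now take $j=nc$ so large that both the claim and Lemma \ref{reach} for $E$
apply. The restriction of $f_j$ to $f_j^{-1}(U)$ satisfies (1) by Lemma
\ref{dictionary}, (2) by \eqref{prolong}, and (3) by Lemma \ref{reach}.

Finally, $f_j^{-1}(U)$ is a big open subset of a product
$\prod_s\PP(V_s)$ with all $\dim V_s\geq 2$. The projection
$$
\PP\Big(\bigoplus_sV_s\Big)\,\dashrightarrow\,\prod_s\PP(V_s)
$$
is defined and smooth on a big open subset, and it is surjective on points
with values in any field. We take $W$ to be the inverse image of
$f_j^{-1}(U)$.
\end{proof}

\section{All places}\label{all}

From now on $k$ is a number field, and $\cO_v$ is the ring of integers of
$k_v$. The following lemma is known (compare \cite{CX}, \cite{We}). We
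include a proof, because we need it with no place omitted.

\begin{lemma}\label{proj}
If $W\subset\PP^N$ is a big open subset, then $W(k)$ is dense in $W(\Ad)$.
\end{lemma}

\begin{proof}
Consider a nonempty basic open set
$$
\Omega\,=\,\prod_{v\in S}\Omega_v\times\prod_{v\notin S}
{\mathcal W}(\cO_v)\, ,
$$
where $\mathcal W$ is a model of $W$ over the $S$--integers. By weak
approximation there is a point $w_0\in W(k)$ lying in $\Omega_v$ for all
$v\in S$. Let $S'$ be the finite set of places $v\notin S$ with
$w_0\notin{\mathcal W}(\cO_v)$.

The lines joining $w_0$ to the points of $\PP^N\setminus W$ fill a proper
closed subset of $\PP^N$. By weak approximation again, there is a point
$w_1\in W(k)$, different from $w_0$ and outside this subset, which lies in
${\mathcal W}(\cO_v)$ for all $v\in S'$. The line $\Lambda$ through $w_0$
and $w_1$ is contained in $W$. The open set $\Omega\cap\Lambda(\Ad)$ is
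nonempty: take $w_1$ at the places in $S'$, and $w_0$ at the others. Since
$\Lambda\cong\PP^1$ is proper and satisfies weak approximation, this set
contains a point of $\Lambda(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
Apply Proposition \ref{param} to the split algebra and to any
quasi--parabolic structure on $\cO^{\oplus(n-1)}\oplus L$. This gives a
point
\begin{equation}\label{u0}
u_0\,\in\,U(k)\qquad\text{with}\qquad\beta(u_0)\,=\,0\, .
\end{equation}

We already know that the closure of $U(k)$ lies in
$U(\Ad)^{\Br}\subset U(\Ad)^\beta$. Conversely, let
$(x_v)\in U(\Ad)^\beta$, and let
$$
\Omega\,=\,\prod_{v\in S}\Omega_v\times\prod_{v\notin S}\cU(\cO_v)
$$
be a basic neighborhood of it. Here $S$ contains the archimedean places,
and $\cU$ is a model of $U$. After enlarging $S$ we may assume that
$\beta(x_v)=0$ for $v\notin S$.

By \eqref{abhn}, the classes $\beta(x_v)$ are the localizations of a class
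in $\Br(k)$. By \eqref{nbeta} this class is killed by $n$. Hence it is
represented by a central simple algebra $D$ of degree $n$, which is split
outside $S$. Proposition \ref{weak} gives a stable parabolic $D$--bundle
$E$ whose point $x$ lies in $\Omega_v$ for all $v\in S$. In particular
$x\in U(k)$.

Let $f:W\longrightarrow U$ be the morphism which Proposition \ref{param}
associates to $E$, and choose $w\in W(k)$ with $f(w)=x$. Let $S'$ be the
finite set of places $v\notin S$ with $x\notin\cU(\cO_v)$. For $v\in S'$,
the field $k_v$ splits $D$ and $\beta(x_v)=0$. So there is a point
$w_v\in W(k_v)$ with $f(w_v)=x_v\in\cU(\cO_v)$. Put $w_v:=w$ for
$v\notin S'$. Then $(w_v)$ is an adelic point of $W$ whose image lies in
$\Omega$. Thus $f^{-1}(\Omega)$ is a nonempty open subset of $W(\Ad)$. By
Lemma \ref{proj} it contains a rational point, and therefore so does
$\Omega$.

Now assume that $m>1$. As $m$ divides $d$, the line bundle $L$ has an
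$m$--th root over a finite extension of $k$. Choose a finite place $v$
which splits completely in this extension, so that $L\cong L_0^{m}$ on
$X_{k_v}$. Let $F$ be a quasi--parabolic bundle on $X_{k_v}$ of rank
$n/m$, determinant $L_0$ and multiplicities $r_{i,j}/m$. Let $\Delta$ be a
central division algebra of degree $m$ over $k_v$, let
$D:={\rm M}_{n/m}(\Delta)$, and let $J$ be the simple right $D$--module.
Then $F\otimes_{k_v}J$ is a quasi--parabolic $D$--bundle. Over a splitting
field it corresponds to $F^{\oplus m}$, so it has the given type and
determinant $L$.

Proposition \ref{param}, applied over $k_v$, gives a point $u\in U(k_v)$
with $\beta(u)=[\Delta]\neq 0$. The adelic point equal to $u$ at $v$, and
to the point $u_0$ in \eqref{u0} at all other places, does not lie in
$U(\Ad)^\beta$.
\end{proof}

\section{Desingularizations and arithmetic surfaces}\label{appl}

Our first application uses a theorem of Harari
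(\cite[Th\'eor\`eme 2.1.1]{Ha}; see \cite[\S\,13.4]{CTS} for this form).
Let $Y$ be a smooth variety over $k$ with an integral model $\cY$, let
$U\subset Y$ be a dense open subset, and let
$\gamma\in\Br(U)\setminus\Br(Y)$. Then for infinitely many places $v$
there is a point of $U(k_v)\cap\cY(\cO_v)$ at which $\gamma$ does not
vanish. The way we use it is Harari's ``formal lemma''.

\begin{corollary}\label{cor1}
Let $Y$ be a smooth variety over $k$ which contains a big open subset $U$
of $M$ as a dense open subset. Then $Y(k)$ is dense in $Y(\Ad)^{\Br}$.

Suppose that $\ell=0$ and $X(k)\neq\emptyset$. Let $\widetilde M$ be a
desingularization of the moduli space of semistable bundles of rank $n$
and determinant $L$ which is an isomorphism over $M$. Then $Y(k)$ is dense
in $Y(\Ad)$ for every big open subset $Y\subset\widetilde M$.
\end{corollary}

\begin{proof}
Let $B\subset\Br(U)$ be the finite group generated by $\beta$, and put
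$B_0:=B\cap\Br(Y)$. We show that any $(y_v)\in Y(\Ad)$ orthogonal to $B_0$
lies in the closure of $Y(k)$.

Take a neighborhood
$\prod_{v\in S}\Omega_v\times\prod_{v\notin S}\cY(\cO_v)$ of $(y_v)$.
Choose $S$ so large that there is an open model $\cU\subset\cY$ of $U$
such that $B$ extends to $\cU$, the group $B_0$ extends to $\cY$, and
$\cU(\cO_v)\neq\emptyset$ for $v\notin S$. For $v\in S$ we may move $y_v$
slightly, without changing the values of $B_0$, so that $y_v\in U(k_v)$.
The character
$$
\chi\,:\,\gamma\,\longmapsto\,\sum_{v\in S}\inv_v\gamma(y_v)
$$
of $B$ is then trivial on $B_0$.

Consider the characters of $B/B_0$ which, for infinitely many $v\notin S$,
have the form $\gamma\longmapsto\inv_v\gamma(u)$ with
$u\in U(k_v)\cap\cY(\cO_v)$. By Harari's theorem their kernels intersect
trivially, so they generate the finite dual group of $B/B_0$. Write
$-\chi$ as a sum of such characters, realized by points at distinct places
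outside $S$. Take these points, the $y_v$ for $v\in S$, and points of
$\cU(\cO_v)$ at the remaining places. They form a point of $U(\Ad)^\beta$
in the given neighborhood, and Theorem \ref{thm0} applies.

For the second assertion take $U=Y\cap M$. It is enough to check that
$B_0=0$. By purity for the Brauer group and a theorem of Biswas, Hogadi and
Holla \cite[Theorem 1.1]{BHH}, we have
$\Br(Y_{\kb})=\Br(\widetilde M_{\kb})=0$. Since $\beta$ has order $m$ over
$\kb$ \cite{BBGN}, the group $B_0$ consists of multiples of $m\beta$. The
determinant of cohomology is a line bundle of weight $d+n(1-g)$ on $\cM$.
Together with \eqref{nbeta}, this gives $m\beta=0$.
\end{proof}

The second application concerns vector bundles, so we take $\ell=0$. Let
$\cO_T$ be the ring of $T$--integers of $k$, where $T$ is a finite set of
places containing the archimedean ones. Suppose that $X$ extends to a
smooth projective curve ${\mathcal X}\longrightarrow\Spec\cO_T$, and let
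$\mathcal L$ be an extension of $L$ to $\mathcal X$. Call a vector bundle
on a fiber of $\mathcal X$ \textit{admissible} if it is geometrically
stable of rank $n$ and its determinant is the restriction of $\mathcal L$.

\begin{corollary}\label{cor2}
Suppose that every closed fiber of $\mathcal X$ carries an admissible
bundle. Then there is a vector bundle on $\mathcal X$ whose restriction to
every fiber is admissible. Its restrictions to finitely many closed fibers
can be any prescribed admissible bundles.
\end{corollary}

The hypothesis is clearly necessary. By \eqref{u0} it holds for all but
finitely many fibers.

\begin{proof}
Let $\mathbf M\longrightarrow\Spec\cO_T$ be the relative moduli space of
geometrically stable bundles with determinant $\mathcal L$ (see
\cite{La}). It is smooth, because deformations of bundles on a curve are
unobstructed and the trace $H^1({\mathcal E}nd\,E)\longrightarrow H^1(\cO)$
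is surjective. The gerbe $\cM$, and hence $\beta$, extends to $\mathbf M$.

For $v\notin T$, choose an admissible bundle on the fiber at $v$, taking
the prescribed one where there is one. By Hensel's lemma it lifts to a
point $x_v\in{\mathbf M}(\cO_v)$. The class $\beta$ vanishes on
${\mathbf M}(\cO_v)$, because $\Br(\cO_v)=0$. For $v\in T$, let $x_v$ be
the point $u_0$ in \eqref{u0}. Then $(x_v)\in M(\Ad)^\beta$.

By Theorem \ref{thm0} there is a point $x\in{\mathbf M}(\cO_T)$ which has
the prescribed reductions, and which is so close to $u_0$ at the places in
$T$ that $\beta(x)$ vanishes there. By \eqref{abhn}, we have $\beta(x)=0$
in $\Br(\cO_T)\subset\Br(k)$. So $x$ lifts to the moduli stack, and the
lift is the required vector bundle on $\mathcal X$. Here we use that two
stable bundles over a field are isomorphic as soon as they are isomorphic
over its algebraic closure.
\end{proof}

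\end{document}
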